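\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{para}[thm]{}
\numberwithin{equation}{thm}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\pfd}{\mathrm{perfd}}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}

\title[Killing Coherent Cohomology via Radicals]{Killing Coherent Cohomology via Radicals and Applications to Isolated Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

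\begin{document}

\begin{abstract}
Bhatt proved that in mixed characteristic, finite covers annihilate modulo $p$ the higher cohomology of the structure sheaf of a proper scheme and the lower local cohomology of an excellent local domain. We ask whether such covers can be obtained by extracting radicals. For proper schemes over a complete valuation ring of height $1$, we show that solvable covers suffice if and only if the residue field has prosolvable absolute Galois group, and that $p$-groups suffice when the fraction field is algebraically closed. The proof rests on the acyclicity of normal schemes whose function field is closed under $p$-th roots, which we check on stalks. For an isolated singularity with algebraically closed residue field, we show that after an extension of constants, two Kummer extensions annihilate all lower local cohomology.
\end{abstract}

\maketitle
\tableofcontents

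\section{Introduction}

\begin{para}
In characteristic $p$, many coherent cohomology classes disappear on finite covers. Hochster--Huneke \cite{HH} proved that the absolute integral closure of an excellent local domain is Cohen--Macaulay. Huneke--Lyubeznik \cite{HL} showed that, for a local domain which is a quotient of a Gorenstein ring, a single finite extension annihilates all lower local cohomology. Their extensions are given by explicit additive equations. Sannai--Singh \cite{SS} showed that they can be taken generically Galois, and analyzed the Galois groups that occur.

The corresponding theorems in mixed characteristic are due to Bhatt. He first showed that alterations make the higher cohomology of the structure sheaf of a proper scheme divisible by $p$ \cite{Bh1}. He later replaced alterations by finite covers, and proved that absolute integral closures of excellent domains are Cohen--Macaulay modulo $p$ \cite{Bh2}. These arguments use de Jong's alterations and the \'etale acyclicity of absolute integral closures, and they do not control the Galois groups. To our knowledge, the following question has remained open.
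\end{para}

\begin{ques}\label{ques}
Can the finite covers in Bhatt's theorems be obtained by radicals, that is, be chosen generically Galois with solvable group?
\end{ques}

\begin{para}
We answer \ref{ques} completely for proper schemes over complete valuation rings of height $1$. A \emph{cover with group $G$} of an integral scheme $X$ is a finite surjection $Y\to X$ from an integral scheme whose extension of function fields is Galois with group $G$.
\end{para}

\begin{thm}[{see \ref{para:suff} and \ref{para:nec}}]\label{thm:global}
Let $K$ be a complete valuation field of height $1$ extending $\QQ_p$, with residue field $k$. The following conditions are equivalent:
\begin{enumerate}
\item The absolute Galois group of $k$ is prosolvable.
\item For every proper flat integral $\OO_K$-scheme $X$ and every $n\geq 1$, there is a cover $Y\to X$ with solvable group such that the map
\begin{align}
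H^q(X,\OO_X/p^n)\longrightarrow H^q(Y,\OO_Y/p^n)
\end{align}
is zero for all $q>0$.
\end{enumerate}
If $K$ is algebraically closed, then the group in {\rm(2)} can be taken to be a $p$-group.
\end{thm}

\begin{para}
Thus radicals suffice over every finite extension of $\QQ_p$, with no hypothesis on the singularities of $X$. Call a field \emph{$p$-closed} if it has characteristic $0$, contains a primitive $p$-th root of unity, and each of its elements is a $p$-th power. The existence statements of \ref{thm:global} follow from the next theorem. For algebraically closed function fields, its part (2) is Bhatt's vanishing theorem \cite{Bh2}.
\end{para}

\begin{thm}[{see \ref{thm:etale} and \ref{thm:coherent}}]\label{thm:acyclic}
Let $X$ be a normal integral $\ZZ_{(p)}$-scheme with $p$-closed function field.
\begin{enumerate}
\item We have $H^q_\et(X,\FF_p)=0$ for all $q>0$.
\item Assume that $X$ admits an integral morphism to a proper $\OO_L$-scheme, where $L$ is an algebraically closed valuation field of height $1$ extending $\QQ_p$. Then $H^q(X,\OO_X/p^n)=0$ for all $q,n>0$.
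\end{enumerate}
\end{thm}

\begin{para}
When the function field is algebraically closed, the local rings of $X$ are strictly Henselian and (1) is immediate. In our situation they need not be Henselian, and we argue on each stalk as follows.
\begin{enumerate}
\item[(a)] At a point of characteristic $0$, the norm residue theorem for arbitrary local rings (Hoobler, Kerz) shows that \'etale cohomology is generated by symbols. These vanish because units are $p$-th powers.
\item[(b)] At a point of characteristic $p$, the $p$-adically completed stalk is perfectoid, and Kummer equations solve the Artin--Schreier equations of its tilt. Hence inverting $p$ does not change the cohomology of the stalk (see \ref{prop:invert}), and we return to (a).
\item[(c)] The perfectoidness of the stalks relates the cohomology of $\OO_X/p$ to the \'etale cohomology of the two fibres of $X$. For the generic fibre we use a comparison theorem of He \cite{He}.
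\end{enumerate}
The idea of treating the two fibres separately in (c) is Bhatt's \cite{Bh2}. The equations in (b) also give a local answer to \ref{ques}.
\end{para}

\begin{thm}[{see \ref{para:localproof}}]\label{thm:local}
Let $K$ be a complete discrete valuation field extending $\QQ_p$ with algebraically closed residue field. Let $R$ be a domain, flat and of finite type over $\OO_K$, with fraction field $F_0$. Assume that $\Spec(R)$ is smooth over $\OO_K$ outside a closed point $x$ of the special fibre. Then there is a finite solvable Galois extension $F'/F_0$ such that, for the integral closure $R'$ of $R$ in $F'$, the map
\begin{align}
H^j_x(R)\longrightarrow H^j_x(R')
\end{align}
is zero for all $j<\dim(R_x)$. Moreover, $\Gal(F'\overline K/F_0\overline K)$ is an extension of an abelian $p$-group by an elementary abelian $p$-group.
\end{thm}

\begin{para}
The first Kummer extension adjoins roots of coordinates. Using almost purity, we show that over the resulting perfectoid ring the lower local cohomology is generated by classes satisfying an Artin--Schreier equation (see \ref{prop:fixed}). The second Kummer extension annihilates these classes, in the manner of the equational lemma of \cite{HH,HL}. Our local answer is partial: we prove nothing about local rings that do not satisfy the hypotheses of \ref{thm:local}.
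\end{para}

\begin{para}
Section \ref{sec:notation} collects the facts on perfectoid rings that we need. Section \ref{sec:AS} compares Kummer and Artin--Schreier equations. We deduce the \'etale vanishing in Section \ref{sec:etale}, and the coherent vanishing together with \ref{thm:global} in Section \ref{sec:global}. Section \ref{sec:tower} computes the local cohomology of a perfectoid Kummer tower, and Section \ref{sec:local} proves \ref{thm:local}. The last two sections do not depend on Sections \ref{sec:etale} and \ref{sec:global}.
\end{para}

\section{Notation and Conventions}\label{sec:notation}

\begin{para}
We fix a prime $p$. A hat denotes $p$-adic completion, and $\Fr$ denotes the Frobenius in characteristic $p$. For a valuation field $K$, we write $\OO_K$ for the valuation ring and $\mm_K$ for its maximal ideal. If $K$ is complete, its inertia group is an extension of an abelian group by a pro-$p$ group. Its absolute Galois group is therefore prosolvable as soon as that of its residue field is.

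The maximal prosolvable extension of a field of characteristic $0$ is $p$-closed. So is the maximal pro-$p$ extension, if the field contains the $p$-th roots of unity.
\end{para}

\begin{para}\label{para:lang}
We use Lang's lemma in the following form. Let $V$ be a finite-dimensional vector space over an algebraically closed field of characteristic $p$. An injective $p$-linear endomorphism of $V$ is bijective, and its fixed vectors span $V$.
\end{para}

\begin{para}\label{para:perfd}
Perfectoid rings are taken in the sense of \cite[\S3]{BMS}. For a ring $T$, we write $T_\pfd$ for the initial perfectoid ring under $T$, when it exists. We use the following results.
\begin{enumerate}
\item Let $A$ be a ring with an element $\pi$ such that $\pi^{p^2}=p$. If $A$ is perfectoid, then Frobenius induces a bijection $A/\pi\to A/\pi^p$. Conversely, if this map is bijective and $A$ is $p$-torsion-free, then $\widehat A$ is perfectoid \cite[3.9, 3.10]{BMS}.
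\item Perfectoid rings are reduced, those of characteristic $p$ are the perfect rings, and a $p$-completed tensor product of perfectoid rings over a perfectoid ring is perfectoid \cite[\S2.1]{CS}.
\item If $\widehat T$ is a quotient of a perfectoid ring, then $T_\pfd$ exists and $\widehat T\to T_\pfd$ is surjective \cite[7.3, 7.4]{BS}.
\item (Andr\'e's flatness lemma, \cite{And}, \cite[proof of 7.14]{BS}) If $P$ is perfectoid and $f\in P$, then $(P[U^{1/p^\infty}]/(U-f))_\pfd/p^n$ is flat over $P/p^n$ for all $n$.
\item (Almost purity, \cite[8.14, 10.9]{BS}) Let $P$ be perfectoid, $g\in P$, and let $T$ be a finite and finitely presented $P$-algebra that is \'etale after inverting $g$. Then $T_\pfd$ exists, and the ideal $\Ker(P\to (P/g)_\pfd)$ annihilates $\Tor_i^{P/p^n}(T_\pfd/p^n,N)$ for all $i,n>0$ and all $P/p^n$-modules $N$.
\item (Tilting, \cite[2.2.7]{CS}) Let $A$ be $p$-torsion-free and $p$-Henselian, with $\widehat A$ perfectoid. Let $\pi\in A$ satisfy $\pi^{p^2}=p$ and have compatible $p$-power roots, defining an element $\pi^\flat$ of the tilt $A^\flat$ of $\widehat A$. Then the \'etale cohomology with supports satisfies
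\begin{align}
R\Gamma_{V(p)}(\Spec A,\FF_p)\cong R\Gamma_{V(\pi^\flat)}(\Spec A^\flat,\FF_p).
\end{align}
\end{enumerate}
\end{para}

\section{Kummer and Artin--Schreier Equations}\label{sec:AS}

\begin{para}\label{para:wp}
Let $A$ be a ring with an element $\pi$ such that $\pi^{p^2}=p$. There are three additive maps, functorial in $(A,\pi)$,
\begin{align}
\varphi,\ \iota,\ \wp:\ A/\pi\longrightarrow A/\pi^p,\qquad \varphi(y)=y^p,\quad \iota(y)=\pi^{p-1}y,\quad \wp=\varphi-\iota.
\end{align}
The next lemma is a rescaled form of the deformation from Kummer to Artin--Schreier theory in \cite{SOS}.
\end{para}

\begin{lem}\label{lem:wp}
Let $A\subseteq B$ be normal domains of characteristic $0$. Assume that $A$ contains an element $\pi$ as above and a primitive $p$-th root of unity $\zeta$.
\begin{enumerate}
\item The maps $\varphi,\wp:A/\pi\to A/\pi^p$ are injective.
\item If every element of $A$ is a $p$-th power in the fraction field of $B$, then the image of $A/\pi^p\to B/\pi^p$ is contained in both $\varphi(B/\pi)$ and $\wp(B/\pi)$.
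\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $y\in A$ and put $z=y/\pi$. If $\varphi(y)=0$ then $z^p\in A$, and if $\wp(y)=0$ then $z^p-z\in A$. In both cases $z\in A$ by normality.

(2) For $\varphi$, this follows from the normality of $B$. For $\wp$, put $\lambda=\zeta-1$. In $\ZZ[\zeta]$, the element $u=p/\lambda^{p-1}$ is a unit congruent to $-1$ modulo $\lambda$. As $(\lambda/\pi^p)^{p(p-1)}=u^{-p}p$, we have $\lambda\in\pi^pA$. Put $\mu=\lambda/\pi$ and consider
\begin{align}
P(T)=\frac{(1+\mu T)^p-1}{\mu^p}=T^p+\sum_{j=1}^{p-1}\frac1p\binom pj u\,\lambda^{j-1}\pi^{p-j}\,T^j\in A[T].
\end{align}
This polynomial is monic and congruent to $T^p-\pi^{p-1}T$ modulo $\pi^p$. For $b\in A$, a $p$-th root of $1+\mu^pb$ gives a solution $y$ of $P(y)=b$ in the fraction field of $B$. By normality $y\in B$, and $\wp(y)$ is the class of $b$.
\end{proof}

\begin{prop}\label{prop:invert}
Let $A$ be a normal domain with $p$-closed fraction field. Then $\widehat A$ is perfectoid, and the restriction map
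\begin{align}
R\Gamma_\et(\Spec A,\FF_p)\longrightarrow R\Gamma_\et(\Spec A[1/p],\FF_p)
\end{align}
is an isomorphism.
\end{prop}
\begin{proof}
Choose $\pi\in A$ with $\pi^{p^2}=p$, together with compatible $p$-power roots. By \ref{lem:wp} with $B=A$, the maps $\varphi$ and $\wp$ are bijective. Thus $\widehat A$ is perfectoid by \ref{para:perfd}(1).

We must show that $R\Gamma_{V(p)}(\Spec A,\FF_p)=0$. By excision, this complex does not change if $A$ is replaced by its $p$-Henselization. By \ref{para:perfd}(6) and the Artin--Schreier sequence, it then suffices to show that $\Fr-1$ is bijective on $Q=A^\flat[1/\pi^\flat]/A^\flat$. Here $A^\flat$ is $\pi^\flat$-torsion-free because $\widehat A$ is $p$-torsion-free.

The group $Q$ is the increasing union of the subgroups $Q_m=(\pi^\flat)^{-p^m}A^\flat/A^\flat$ for $m\geq0$, and $\Fr$ maps $Q_m$ bijectively onto $Q_{m+1}$. Through the isomorphism $A^\flat/(\pi^\flat)^p\cong A/\pi^p$, the map $\Fr-1:Q_0\to Q_1$ is identified with $\wp$, so it is bijective. For $m\geq1$, the map $Q_m/Q_{m-1}\to Q_{m+1}/Q_m$ induced by $\Fr-1$ equals the one induced by $\Fr$, so it is also bijective. By induction $\Fr-1:Q_m\to Q_{m+1}$ is bijective for every $m$, and we pass to the union.
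\end{proof}

\section{Vanishing of \'Etale Cohomology}\label{sec:etale}

\begin{para}\label{para:kerz}
Let $A$ be any local ring containing $\QQ$. Then the symbol map from Milnor $K$-theory,
\begin{align}
K^M_q(A)/p\longrightarrow H^q_\et(\Spec A,\mu_p^{\otimes q}),
\end{align}
is an isomorphism for $q>0$. This is Kerz's theorem \cite[Theorem 7.8]{Ker}, combined with the norm residue theorem of Rost and Voevodsky \cite{Voe}. The passage to singular rings uses an argument of Hoobler \cite{Hoo}. No regularity or finiteness assumption on $A$ is needed, which is essential for us. We only use the surjectivity.
\end{para}

\begin{thm}\label{thm:etale}
Let $X$ be a normal integral $\ZZ_{(p)}$-scheme with $p$-closed function field. Then $H^q_\et(X,\FF_p)=0$ for all $q>0$.
\end{thm}
\begin{proof}
Let $\epsilon:X_\et\to X_{\mathrm{Zar}}$ be the natural morphism. The sheaf $\epsilon_*\FF_p$ is constant on an irreducible space, hence flasque. So it suffices to show that $H^q_\et(\Spec A,\FF_p)=0$ for every local ring $A$ of $X$ and every $q>0$.

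Assume first that $X$ is a $\QQ$-scheme. By normality, $A$ contains the $p$-th roots of unity and every unit of $A$ is the $p$-th power of a unit. Thus $K^M_q(A)/p=0$, and we conclude by \ref{para:kerz}.

In general, $\Spec A[1/p]$ is a normal integral $\QQ$-scheme with $p$-closed function field. It has no higher cohomology by the first case, and we conclude by \ref{prop:invert}.
\end{proof}

\section{Solvable Covers of Proper Schemes}\label{sec:global}

\begin{para}\label{para:he}
Let $L$ be an algebraically closed valuation field of height $1$ extending $\QQ_p$, and fix $\pi\in\OO_L$ with $\pi^{p^2}=p$. We need the following form of Faltings' comparison theorem, due to He \cite[Corollary 9.9]{He}. Let $X$ be the limit of a directed inverse system of proper flat $\OO_L$-schemes with affine transition maps. Assume that $\varphi:A/\pi\to A/\pi^p$ is bijective for every local ring $A$ of $X$, so that $A$ is pre-perfectoid in the terminology of \cite{He}. Then for each $q$ there is an isomorphism of almost modules with respect to $\mm_L$,
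\begin{align}\label{eq:he}
H^q_\et(X_L,\FF_p)\otimes_{\FF_p}\OO_L/p\cong H^q(X,\OO_X/p).
\end{align}
\end{para}

\begin{thm}\label{thm:coherent}
Let $X$ be a normal integral scheme with $p$-closed function field which admits an integral morphism to a proper $\OO_L$-scheme. Then $H^q(X,\OO_X/p^n)=0$ for all $q,n>0$.
\end{thm}
\begin{proof}
By d\'evissage we may take $n=1$. Put $\mm=\mm_L$. Writing $\OO_X$ as the union of its finite quasi-coherent subalgebras, we have $X=\lim X_\lambda$ with finite transition maps. Each $X_\lambda$ is proper over $\OO_L$, and it is flat because $\OO_X$ is $p$-torsion-free.

By \ref{lem:wp}, we may apply \ref{para:he} to $X$. By \ref{thm:etale} for $X_L$, the left side of \eqref{eq:he} vanishes for $q>0$. Hence $\mm$ annihilates $H^q(X,\OO_X/p)$. Since $\mm=\mm^2$ is a filtered colimit of free $\OO_L$-modules, we obtain
\begin{align}\label{eq:generic}
H^q(X,\mm\otimes_{\OO_L}\OO_X/p)=\mm\otimes_{\OO_L}H^q(X,\OO_X/p)=0\qquad(q>0).
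\end{align}

Next consider the special fibre $X_s$, with structure sheaf $\OO_X/\mm\OO_X$. It is a perfect scheme. Indeed, Frobenius is surjective because local sections of $\OO_X$ have $p$-th roots. If $y^p=\varepsilon a$ with $0\neq\varepsilon\in\mm$, then $y/\varepsilon^{1/p}$ is a local section by normality, so Frobenius is also injective.

It follows that $\Fr$ is injective on $H^q(X_s,\OO_{X_s})$. This space is the union of the images of the spaces $H^q(X_{\lambda,s},\OO_{X_{\lambda,s}})$, which are finite-dimensional and stable under $\Fr$. By \ref{para:lang}, it is spanned by fixed vectors. By the Artin--Schreier sequence, these come from $H^q_\et(X_s,\FF_p)$. Proper base change for the $X_\lambda$ over the strictly Henselian ring $\OO_L$ identifies this group with $H^q_\et(X,\FF_p)$. By \ref{thm:etale} for $X$ itself, we obtain
\begin{align}\label{eq:special}
H^q(X,\OO_X/\mm\OO_X)=0\qquad(q>0).
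\end{align}

Finally, $\mm\otimes_{\OO_L}\OO_X/p=\mm\OO_X/p\mm\OO_X$, and there is an exact sequence
\begin{align}
0\longrightarrow\OO_X/\mm\OO_X\stackrel{p}{\longrightarrow}\mm\OO_X/p\mm\OO_X\longrightarrow\OO_X/p\longrightarrow\OO_X/\mm\OO_X\longrightarrow0.
\end{align}
By \eqref{eq:generic} and \eqref{eq:special}, the image of the middle map has no higher cohomology. By \eqref{eq:special} again, neither does $\OO_X/p$.
\end{proof}

\begin{para}\label{para:suff}
We prove that \ref{thm:global}(1) implies \ref{thm:global}(2), together with the last assertion of \ref{thm:global}. Let $F_0$ be the function field of $X$. Let $F$ be its maximal pro-$p$ extension if $K$ is algebraically closed, and its maximal prosolvable extension otherwise. In both cases $F$ is $p$-closed. It contains an algebraic closure $L$ of $K$, since the absolute Galois group of $K$ is trivial in the first case and prosolvable in the second.

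As $\OO_L$ is integral over $\OO_K$, the normalization $X'$ of $X$ in $F$ has an integral morphism to $X_{\OO_L}$. By \ref{thm:coherent}, we have $H^q(X',\OO_{X'}/p^n)=0$ for $q>0$.

The scheme $X'$ is the cofiltered limit of covers $Y\to X$ whose function fields are finite Galois subextensions of $F/F_0$. Hence each class in $H^q(X,\OO_X/p^n)$ with $q>0$ vanishes on such a cover. Moreover, $X$ is finitely presented over $\OO_K$ by \cite[I.3.4.7]{RG}, so $R\Gamma(X,\OO_X)$ is a perfect complex. As $\OO_K$ is coherent, the module $\bigoplus_qH^q(X,\OO_X/p^n)$ is finitely generated. One cover therefore suffices for all classes. \qed
\end{para}

\begin{para}\label{para:nec}
We prove that \ref{thm:global}(2) implies \ref{thm:global}(1). Let $k'/k$ be a finite Galois extension with group $\Gamma$, and let $K'/K$ be the corresponding unramified extension. We must show that $\Gamma$ is solvable. Choose an elliptic curve $E$ over $\ZZ_p$ with ordinary special fibre, and let $X$ be the Weil restriction of $E_{\OO_{K'}}$ to $\OO_K$. It is an abelian scheme. Let $Y\to X$ be a cover with solvable group $G$ as in (2) for $n=1$, and let $F_1/F_0$ be its extension of function fields.

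Let $V$ be the strict Henselization of $\OO_K$, with fraction field $K^{\mathrm{ur}}$ and residue field $k^s$. Put
\begin{align}
M=H^1_\et(X_{k^s},\FF_p)=H^1_\et(X_V,\FF_p).
\end{align}
This is a direct sum of lines indexed by $\Gamma$, which $\Gal(k^s/k)$ permutes by translation. So the image of $\Gal(k^s/k)$ in $\mathrm{GL}(M)$ surjects onto $\Gamma$.

Since $X$ is an abelian scheme, $H^1(X,\OO_X/p)\to H^1(X_k,\OO_{X_k})$ is surjective. Hence the map $H^1(X_{k^s},\OO)\to H^1(Y_{k^s},\OO)$ is zero. The map $H^1_\et(Y_{k^s},\FF_p)\to H^1(Y_{k^s},\OO)$ is injective, because $\Fr-1$ is surjective on the finite $k^s$-algebra $H^0(Y_{k^s},\OO)$. Thus $M$ maps to zero in $H^1_\et(Y_{k^s},\FF_p)=H^1_\et(Y_V,\FF_p)$, and therefore in $H^1(F_1K^{\mathrm{ur}},\FF_p)$.

On the other hand, $M$ injects into $H^1(F_0K^{\mathrm{ur}},\FF_p)$, as $X_V$ is normal and integral. Put
\begin{align}
\Pi=\Gal(F_1K^{\mathrm{ur}}/F_0)\subseteq G\times\Gal(k^s/k).
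\end{align}
The second projection is surjective, since $X_K$ is geometrically integral. Let $N\subseteq G$ be its kernel. We have shown that $M$ embeds $\Pi$-equivariantly in $\mathrm{Hom}(N,\FF_p)$. The conjugation action of $\Pi$ on $N$ factors through $G$. Hence the image of $\Gal(k^s/k)$ in $\mathrm{GL}(M)$ is solvable, and so is $\Gamma$. \qed
\end{para}

\section{Local Cohomology of a Perfectoid Kummer Tower}\label{sec:tower}

\begin{para}\label{para:setup}
In the last two sections, $K$, $R$ and $x$ are as in \ref{thm:local}. Let $k$ be the residue field of $K$, let $L=\overline K$, and let $C$ be the completion of $L$. Fix $\pi\in\OO_L$ with $\pi^{p^2}=p$. Put $X=\Spec R$ and $\dim(R_x)=d+1$, so that both fibres of $X$ have pure dimension $d$. As $H^0_x(R)=0$, we may assume that $d\geq1$.

For an $R$-module $N$, we write $H^j_x(N)$ for the local cohomology at the maximal ideal $\mm_x\subseteq R$. It is computed by the extended \v Cech complex $\check C^\bullet(N)$ on a fixed finite set of generators of $\mm_x$. If $N$ is $p$-torsion-free, then
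\begin{align}\label{eq:colim}
H^j_x(N)=H^{j-1}_x(N[1/p]/N)=\varinjlim_nH^{j-1}_x(N/p^n).
\end{align}
In particular, $H^j_x(N)=H^j_x(\widehat N)$ in this case.
\end{para}

\begin{lem}\label{lem:proj}
There are finitely many $d$-tuples $t_\alpha$ of elements of $R$, and elements $g_\alpha$ of $A_\alpha=\OO_K\langle U_1,\dots,U_d\rangle$, with the following properties:
\begin{enumerate}
\item The map $A_\alpha\to\widehat R$ defined by $t_\alpha$ is finite, and is \'etale after inverting $g_\alpha$.
\item The images of the $g_\alpha$ generate an ideal of $\widehat R$ containing a power of $\mm_x$.
\end{enumerate}
\end{lem}
\begin{proof}
Embed $X$ in an affine space, and let $W$ be the free $\OO_K$-module of $d$-tuples of polynomials of degree at most $2$ on that space. For a general element of $W\otimes k$, the quadratic parts have no common zero on the part at infinity of $X_k$. Such an element defines a finite map $X_k\to\mathbb A^d_k$, and any lift to $W$ defines a finite map $\OO_K\langle U_1,\dots,U_d\rangle\to\widehat R$.

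Let $\kappa$ be $k$ or $L$, and let $y\in X(\kappa)$ be different from $x$. We claim that for a general $t\in W\otimes\kappa$, the fibre of $t$ through $y$ avoids $x$ and $t$ is \'etale at all of its points. For a smooth point $z\neq y$, the linear map $t\mapsto(t(z)-t(y),dt_z)$ is surjective. Hence the conditions $t(z)=t(y)$ and $\det(dt_z)=0$ together have codimension $d+1$, while $z$ varies in dimension $d$. The condition $\det(dt_y)=0$ has positive codimension, and so does the condition $t(x)=t(y)$ when $\kappa=k$. This proves the claim.

Now let $y$ be either a closed point of $X_k$ other than $x$, or a closed point of $\Spec\widehat R[1/p]$. The lifts to $W$ of any element of $W\otimes k$ are Zariski dense in $W\otimes L$. So in both cases there is $t\in W$ that defines a finite map to $\widehat R$ and is general in the sense of the claim. Comparing completed local rings, we see that this finite map is \'etale at all points above the image of $y$. Its non-\'etale locus has closed image, so it is \'etale after inverting some element $g$ that does not vanish at $y$.

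The common zero locus in $\Spec\widehat R$ of all these elements $g$ is contained in $\{x\}$. As $\widehat R$ is Noetherian, finitely many of them suffice.
\end{proof}

\begin{para}\label{para:S}
Let $t_1,\dots,t_r$ be a list consisting of the entries of all the $t_\alpha$ and of generators of the $\OO_K$-algebra $R$. Put
\begin{align}
R_\infty=(R\otimes_{\OO_K}\OO_L)[T_1^{1/p^\infty},\dots,T_r^{1/p^\infty}]/(T_1-t_1,\dots,T_r-t_r).
\end{align}
Its completion is a quotient of $\OO_C\langle T_1^{1/p^\infty},\dots,T_r^{1/p^\infty}\rangle$. By \ref{para:perfd}(3), the ring $S=(R_\infty)_\pfd$ exists, and $R_\infty/p^n\to S/p^n$ is surjective for all $n$. Put
\begin{align}
\nn=\sqrt{\mm_xS},\qquad \overline S=S/\mm_CS.
\end{align}
Note that $\mm_CS\subseteq\nn$. The ring $\overline S$ is perfect by \ref{para:perfd}(2). By the universal property of $S$, it is the perfection of $R\otimes_{\OO_K}k$.
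\end{para}

\begin{prop}\label{prop:almost}
The ring $S$ is $p$-torsion-free. For $j\leq d$, the module $H^j_x(S)$ is annihilated by $\nn$, and the map $H^j_x(S)\to H^j_x(\overline S)$ is injective.
\end{prop}
\begin{proof}
Let $P_\alpha=\OO_C\langle U_1^{1/p^\infty},\dots,U_d^{1/p^\infty}\rangle$, viewed as an $A_\alpha$-algebra. Put $J_\alpha=\Ker(P_\alpha\to(P_\alpha/g_\alpha)_\pfd)$. By \ref{lem:proj}(1), we may apply \ref{para:perfd}(5) to $\widehat R\otimes_{A_\alpha}P_\alpha$; let $S_\alpha$ be its perfectoidization. By the universal properties, $S$ is obtained from $S_\alpha$ by applying the construction of \ref{para:perfd}(4) successively to the remaining elements $t_i$. Thus $S/p^n$ is flat over $S_\alpha/p^n$, and
\begin{align}\label{eq:tor}
J_\alpha\cdot\Tor_i^{P_\alpha/p^n}(S/p^n,-)=0\qquad(i,n>0).
\end{align}

The completion of $S/\sum_\alpha J_\alpha S$ is an iterated completed tensor product of perfectoid rings, hence it is reduced. The $g_\alpha$ vanish in it, so $\nn$ maps to zero in it by \ref{lem:proj}(2). Therefore
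\begin{align}\label{eq:sum}
\nn\subseteq p^nS+\sum_\alpha J_\alpha S\qquad(n>0).
\end{align}

Let $z\in S$ satisfy $pz=0$. We have $\Tor_1^{P_\alpha/p^n}(S/p^n,P_\alpha/p)=(S/p^n)[p]/p^{n-1}(S/p^n)$. Hence \eqref{eq:tor} and \eqref{eq:sum} give $\nn z\subseteq p^{n-1}S$ for all $n$, so $\nn z=0$. The ring $\overline S$ is reduced and the complement of $x$ is dense in its spectrum, so $z$ maps to zero in $\overline S$. Then $z\in\nn$, whence $z^2=0$ and $z=0$. This proves the first assertion.

Let $a\in\OO_K^d$ lift $t_\alpha(x)$. The sequence $U-a$ is regular on $P_\alpha/p^n$, so
\begin{align}
H^q_{(U-a)}(S/p^n)=\Tor_{d-q}^{P_\alpha/p^n}\big(S/p^n,H^d_{(U-a)}(P_\alpha/p^n)\big).
\end{align}
The zero locus of $(p,t_\alpha-a)$ in $X$ is a finite set of closed points containing $x$. Hence $H^q_x(S/p^n)$ is a direct summand of the left side. For $q<d$, it is annihilated by each $J_\alpha$ by \eqref{eq:tor}, and thus by $\nn$ by \eqref{eq:sum}. By \eqref{eq:colim}, the ideal $\nn$ annihilates $H^j_x(S)$ for $j\leq d$.

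Finally, $H^j_x(\mm_CS)=\mm_C\otimes_{\OO_C}H^j_x(S)=0$ for $j\leq d$, which gives the injectivity.
\end{proof}

\begin{para}
The terms of $\check C^\bullet(S)$ are finite products of localizations of $S$, and the differentials are alternating sums of ring homomorphisms. So the maps of \ref{para:wp} define maps of complexes $\check C^\bullet(S/\pi)\to\check C^\bullet(S/\pi^p)$. We use the same letters for the induced maps on cohomology. Let
\begin{align}
\partial:H^q_x(S/\pi)\longrightarrow H^{q+1}_x(S),\qquad\partial':H^q_x(S/\pi^p)\longrightarrow H^{q+1}_x(S)
\end{align}
be the connecting maps for multiplication by $\pi$ and by $\pi^p$.
\end{para}

\begin{prop}\label{prop:fixed}
For $0\leq q<d$, the $S$-module $H^{q+1}_x(S)$ is generated by the elements $\partial(c)$, where $c\in H^q_x(S/\pi)$ satisfies $\wp(c)=0$.
\end{prop}
\begin{proof}
By \ref{prop:almost}, we may regard $D=H^{q+1}_x(S)$ as a $k$-subspace of $H^{q+1}_x(\overline S)$ annihilated by $\nn$. As $\pi D=0$, the map $\partial$ is surjective. Its kernel is the image of $H^q_x(S)$, which is annihilated by $\pi$, so $\iota(\Ker\partial)=0$. We also have
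\begin{align}\label{eq:bock}
\partial'\circ\iota=\partial,\qquad\partial'\circ\varphi=\Fr\circ\partial
\end{align}
as maps to $H^{q+1}_x(\overline S)$. The first identity is clear. For the second, let $y\in\check C^q(S)$ satisfy $dy=\pi z$. Taking powers componentwise, we have $d(y^p)\equiv\pi^pz^p$ modulo $p$, and $p/\pi^p\in\mm_C$.

By \eqref{eq:bock}, the space $D$ is stable under $\Fr$. We show that it is finite-dimensional. Let $N$ be the image of $H^{q+1}_x(R\otimes k)$ in $H^{q+1}_x(\overline S)$. It is an Artinian $R$-module stable under $\Fr$. The subspace $D\cap N$ lies in its socle, so it is finite-dimensional. As $\Fr$ is injective on $H^{q+1}_x(\overline S)$, it is bijective on $D\cap N$. Let $v\in D$. Since $\overline S$ is the perfection of $R\otimes k$, we have $\Fr^m(v)\in D\cap N$ for large $m$. By the injectivity of $\Fr$ we get $v\in D\cap N$. Thus $D=D\cap N$, and $D$ is spanned by fixed vectors by \ref{para:lang}.

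Let $v\in D$ be fixed by $\Fr$, and write $v=\partial(b)$. The map $\varphi$ is bijective by \ref{para:perfd}(1), so we may put $c=\varphi^{-1}(\iota(b))$. By \eqref{eq:bock}, we have $\Fr(\partial c)=\partial b=\Fr(v)$, so $\partial c=v$. Then $c-b\in\Ker\partial$, which gives $\iota(c)=\iota(b)=\varphi(c)$. Hence $\wp(c)=0$.
\end{proof}

\section{Applications to Isolated Singularities}\label{sec:local}

\begin{para}\label{para:fields}
In an algebraic closure of $F_0$ containing $L$, consider the fields
\begin{align}
F_1=F_0L(t_1^{1/p^\infty},\dots,t_r^{1/p^\infty}),\qquad F_2=F_1(\sqrt[p]{F_1}).
\end{align}
Both are Galois over $F_0$. The group $\Gal(F_0L/F_0)$ is prosolvable, since $k$ is algebraically closed. The group $\Gal(F_1/F_0L)$ is abelian pro-$p$, and $\Gal(F_2/F_1)$ is abelian of exponent $p$. Let $B_1\subseteq B_2\subseteq B$ be the integral closures of $R$ in $F_1$, $F_2$ and $\overline{F_0}$.

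A choice of roots gives a map $R_\infty\to B_1$. As $\widehat B$ is perfectoid by \ref{prop:invert}, it induces a map $S\to\widehat B$. Now $R_\infty/p^n\to S/p^n$ is surjective, and $B_1/p^n\to B/p^n$ is injective because $B_1$ is normal. So $S\to\widehat B$ factors through $\widehat{B_1}$. By \ref{para:setup}, the natural map $H^j_x(R)\to H^j_x(B_2)$ therefore factors as
\begin{align}\label{eq:factor}
H^j_x(R)\longrightarrow H^j_x(S)\longrightarrow H^j_x(B_1)\longrightarrow H^j_x(B_2).
\end{align}
\end{para}

\begin{lem}\label{lem:equational}
Every class $c\in H^q_x(B_1/\pi)$ with $\wp(c)=0$ maps to zero in $H^q_x(B_2/\pi)$.
\end{lem}
\begin{proof}
Represent $c$ by a cocycle $y\in\check C^q(B_1/\pi)$. Then $\wp(y)=d\beta$ for some $\beta\in\check C^{q-1}(B_1/\pi^p)$. We apply \ref{lem:wp}(2) to the localizations of $B_1\subseteq B_2$ that occur in the \v Cech complex. This gives $\gamma\in\check C^{q-1}(B_2/\pi)$ such that $\wp(\gamma)$ is the image of $\beta$. Then $\wp(y-d\gamma)=0$ in $\check C^q(B_2/\pi^p)$. By \ref{lem:wp}(1), we have $y=d\gamma$ in $\check C^q(B_2/\pi)$.
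\end{proof}

\begin{para}\label{para:localproof}
We now prove \ref{thm:local}. Let $1\leq j\leq d$. By \ref{prop:fixed}, \ref{lem:equational} and the functoriality of $\partial$ and $\wp$, the $S$-linear map $H^j_x(S)\to H^j_x(\widehat{B_2})=H^j_x(B_2)$ vanishes on a set of generators. By \eqref{eq:factor}, the map $H^j_x(R)\to H^j_x(B_2)$ is zero.

The local domain $R_x$ is a quotient of a regular local ring, and its punctured spectrum is regular. By local duality, $H^j_x(R)$ has finite length for $j\leq d$. Moreover, $B_2$ is the filtered union of the integral closures $R'$ of $R$ in the finite Galois subextensions $F'$ of $F_2/F_0$. So there is one such $F'$ for which $H^j_x(R)\to H^j_x(R')$ is zero for all $j\leq d$. The assertions on the Galois groups follow from \ref{para:fields}. \qed
\end{para}

\begin{thebibliography}{BMS18}

\bibitem[And18]{And} Y. Andr\'e, \emph{La conjecture du facteur direct}, Publ. Math. IH\'ES \textbf{127} (2018).

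\bibitem[Bha15]{Bh1} B. Bhatt, \emph{$p$-adic derived splinters}, Compos. Math. \textbf{151} (2015).

\bibitem[Bha20]{Bh2} B. Bhatt, \emph{Cohen--Macaulayness of absolute integral closures}, arXiv:2008.08070.

\bibitem[BMS18]{BMS} B. Bhatt, M. Morrow and P. Scholze, \emph{Integral $p$-adic Hodge theory}, Publ. Math. IH\'ES \textbf{128} (2018).

\bibitem[BS22]{BS} B. Bhatt and P. Scholze, \emph{Prisms and prismatic cohomology}, Ann. of Math. \textbf{196} (2022).

\bibitem[\v CS24]{CS} K. \v Cesnavi\v cius and P. Scholze, \emph{Purity for flat cohomology}, Ann. of Math. \textbf{199} (2024).

\bibitem[He]{He} T. He, \emph{Perfectoidness via Sen theory and applications to Shimura varieties}, J. Amer. Math. Soc., doi:10.1090/jams/1060.

\bibitem[HH92]{HH} M. Hochster and C. Huneke, \emph{Infinite integral extensions and big Cohen--Macaulay algebras}, Ann. of Math. \textbf{135} (1992).

\bibitem[Hoo06]{Hoo} R. Hoobler, \emph{The Merkuriev--Suslin theorem for any semi-local ring}, J. Pure Appl. Algebra \textbf{207} (2006).

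\bibitem[HL07]{HL} C. Huneke and G. Lyubeznik, \emph{Absolute integral closure in positive characteristic}, Adv. Math. \textbf{210} (2007).

\bibitem[Ker09]{Ker} M. Kerz, \emph{The Gersten conjecture for Milnor $K$-theory}, Invent. Math. \textbf{175} (2009).

\bibitem[RG71]{RG} M. Raynaud and L. Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. \textbf{13} (1971).

\bibitem[SS12]{SS} A. Sannai and A. K. Singh, \emph{Galois extensions, plus closure, and maps on local cohomology}, Adv. Math. \textbf{229} (2012).

\bibitem[SOS89]{SOS} T. Sekiguchi, F. Oort and N. Suwa, \emph{On the deformation of Artin--Schreier to Kummer}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{22} (1989).

\bibitem[Voe11]{Voe} V. Voevodsky, \emph{On motivic cohomology with $\mathbf Z/l$-coefficients}, Ann. of Math. \textbf{174} (2011).

\end{thebibliography}

\end{document}
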